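\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\RCP}{\mathsf{RCP}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\ic}{c^\circ}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RE}{\mathcal{RCC}8}
\newcommand{\RF}{\mathcal{RCC}5}
\newcommand{\con}{\mathsf{con}}
\newcommand{\apart}{\mathsf{apart}}
\newcommand{\inside}{\mathsf{in}}
\newcommand{\fr}{\mathsf{frame}}
\newcommand{\avoid}{\mathsf{avoid}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\cl}[1]{\overline{#1}}

\title{On the Decidability of Connectedness Constraints\\ with Few Boolean Operations in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

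\begin{document}
\maketitle

\begin{abstract}
Quantifier-free spatial logics that combine connectedness with the Boolean operations on regions are known to be undecidable in the plane. We show that very little of the Boolean structure is needed. $\RE$ with connectedness, and even $\RF$ with interior-connectedness, become undecidable, over polygons and over regular closed sets, once a formula may contain \emph{six} equations of the form $r=s\cdot t$. Any other operation that depends on two arguments has the same effect, with at most twelve equations. The operations cannot be removed altogether: we prove that $\RE$ with interior-connectedness is \NP-complete over the regular closed sets of $\R^2$. The decidability of this logic was left open by Kontchakov, Pratt-Hartmann and Zakharyaschev.
\end{abstract}

\section{Introduction}

A topological constraint language lets us list requirements on finitely many regions and ask whether they can all be met. In $\RE$ and its coarser relative $\RF$, each requirement says how two regions are placed: one is part of the other, they overlap, they touch, and so on \citep{EF91,RCC92}. Two additions suggest themselves. We may wish to say that a region is \emph{connected}, or has a \emph{connected interior}. We may also wish to build regions from others by the Boolean operations of sum, product (common part) and complement.

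In the plane, the two additions together are fatal. \citet{KNPZ11} proved that the resulting languages $\mathcal{B}c$, $\mathcal{B}\ic$, $\mathcal{C}c$ and $\mathcal{C}\ic$ are undecidable, whether the variables range over polygons or over all regular closed sets. The journal version \citep{KNPZ13} extends this, for three of the languages, to polyhedra of higher dimension. These reductions rely on sums, and the number of operations they use grows with the instance being encoded. The authors suggested that limiting the interaction between connectedness and the operations might yield useful languages of lower complexity.

There is evidence for this at the other end of the scale. With no operations, $\RE$ is \NP-complete over disc-homeomorphs \citep{SSS03}. So is $\RE$ with connectedness, over polygons or regular closed sets, and so is $\RE$ with interior-connectedness over polygons \citep{KPZ14}. The last paper leaves one case open: interior-connectedness over arbitrary regular closed sets. There, constraints can force regions to have infinitely many components, so it is not enough to search for a finite drawing.

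This paper narrows the gap from both sides. Sec.~\ref{sec:frames} shows how to describe plane graphs without Boolean operations. Sec.~\ref{sec:undec} uses this to prove that $\mathcal{B}\ic$, $\mathcal{C}c$ and $\mathcal{C}\ic$ remain undecidable when all we keep, besides binary relations and connectedness of variables, is six products. Sec.~\ref{sec:np} settles the open case without operations: it is \NP-complete. We do not determine what happens with one to five products; this is discussed in Sec.~\ref{sec:concl}. Three lemmas are proved in the appendix.

\section{Constraint Languages with Few Operations}

We write $\cl{X}$, $X^\circ$ and $\partial X$ for closure, interior and boundary. A \emph{region} is a set $X\subseteq\R^2$ with $X=\cl{X^\circ}$. The regions form a Boolean algebra $\RC(\R^2)$, in which $X+Y=X\cup Y$, $X\cdot Y=\cl{X^\circ\cap Y^\circ}$ and $-X=\cl{\R^2\setminus X}$. The \emph{polygons} form the subalgebra $\RCP(\R^2)$ generated by the closed half-planes.

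Our atomic formulas are the following, where $r$ and $s$ are \emph{variables}:
\[
\begin{array}{ll@{\qquad\qquad}ll}
r\le s: & r\subseteq s, & r\perp s: & r^\circ\cap s^\circ=\emptyset,\\
r\ll s: & r\subseteq s^\circ, & C(r,s): & r\cap s\ne\emptyset,\\
c(r): & r\text{ is connected}, & \ic(r): & r^\circ\text{ is connected}.
\end{array}
\]
Each $\RE$-relation is a propositional combination of $\le$, $\perp$, $\ll$ and $C$. Conversely, on regions other than $0$ and $1$, each of these four is a disjunction of $\RE$-relations. The same holds of $\RF$ and the pair $\le$, $\perp$. We therefore let $\RE c$ consist of the propositional combinations of the four binary atoms and $c$. The language $\RE\ic$ has $\ic$ in place of $c$, and $\RF\ic$ has only $\le$, $\perp$ and $\ic$. We allow empty regions; the formula $\neg(r\perp r)$ says that $r$ is non-empty.

If $\cL$ is one of these three languages, an \emph{$\cL[k]$-formula} is the conjunction of an $\cL$-formula with at most $k$ equations $r=s\cdot t$, where $r,s,t$ are variables. An inclusion $r\cdot s\le t$ costs one equation and a fresh variable. The languages $\mathcal{C}c$, $\mathcal{C}\ic$ and $\mathcal{B}\ic$ of \citet{KNPZ11} are obtained from $\RE c$, $\RE\ic$ and $\RF\ic$, respectively, by allowing arbitrary Boolean terms in place of variables. The set of $\cL$-formulas satisfiable by members of $S$ is denoted by $\Sat(\cL,S)$.

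All arcs below are simple and piecewise linear.

\section{Plane Graphs without Operations}\label{sec:frames}

We treat $\RE c$ (the \emph{closed case}) and $\RF\ic$ (the \emph{open case}) together, using this notation:
\[
\begin{array}{l|cccc}
 & x^* & \con(x) & \apart(x,y) & \inside(x,y)\\\hline
\text{closed case} & x & c(x) & \neg C(x,y) & x\ll y\\
\text{open case} & x^\circ & \ic(x) & x\perp y & x\le y
\end{array}
\]
In both cases, $\con(x)$ makes $x^*$ and $x$ connected, $\apart(x,y)$ gives $x^*\cap y=\emptyset$, and $\inside(x,y)$ gives $x^*\subseteq y^\circ$. Moreover,
\begin{equation}\label{eq:prod}
x\cdot y\le z\quad\text{implies}\quad x^*\cap y^\circ\subseteq z^*.
\end{equation}

Let $G$ be a finite simple plane graph. A \emph{copy} of $G$ is a piecewise linear plane graph that is the image of $G$ under a homeomorphism of the sphere $\R^2\cup\{\infty\}$. Extend $G$ to a triangulation $\hat G$ with at least four vertices, and take a fresh variable $z_y$ for each vertex or edge $y$ of $\hat G$. The formula $\fr(G)$ has the conjuncts
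\begin{itemize}\itemsep0pt
\item[--] $\con(z_y)$, for all $y$;
\item[--] $\neg(z_v\perp z_e)$, whenever the vertex $v$ is an end of the edge $e$;
\item[--] $\apart(z_y,z_{y'})$, for all other pairs of distinct $y,y'$.
\end{itemize}
For a subgraph $H$ of $G$ and a variable $x$ other than the $z_y$, put
\[
\avoid(x,H)=\bigwedge_{y\in H}\apart(z_y,x),\qquad
\cover(x,H)=\bigwedge_{y\in H}\inside(z_y,x).
\]

\begin{lemma}\label{lem:frame}
Let $\psi$ be the conjunction of $\fr(G)$ with some formulas $\avoid(x,H)$ and $\cover(x,H)$. In any model of $\psi$ there is a copy of $G$ in which $H\cap x=\emptyset$ for each conjunct $\avoid(x,H)$, and $H\subseteq x^\circ$ for each conjunct $\cover(x,H)$. Conversely, if regions $x$ and such a copy are given, then $\psi$ can be satisfied by choosing polygons for the $z_y$.
\end{lemma}

The proof is in Appendix~\ref{app:frame}. As a first application, let $G$ be a triangle $J$ with an isolated vertex $u$ inside it and another, $u'$, outside. For fresh $q,q'$, define $\sep(p;p_1,\dots,p_k;x)$ to be
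\begin{gather*}
\fr(G)\land\cover(x,J)\land(p\le q)\land\textstyle\bigwedge_i(p_i\le q')\land{}\\
\con(q)\land\avoid(q,J)\land\cover(q,u)\land
\con(q')\land\avoid(q',J)\land\cover(q',u').
\end{gather*}

\begin{lemma}\label{lem:sep}
If $\sep(p;p_1,\dots,p_k;x)$ holds, then some piecewise linear Jordan curve in $x^\circ$ has $p$ in one of its complementary domains and all the $p_i$ in the other. If there is such a curve, the formula can be satisfied by choosing polygons for its fresh variables.
\end{lemma}
\begin{proof}
In the copy given by Lemma~\ref{lem:frame}, the connected sets $q$ and $q'$ miss $J$ and contain points on opposite sides of it. For the converse, let $q$ and $q'$ be the two components of the complement of a thin polygonal annulus around the curve.
\end{proof}

Forcing Jordan curves by connectedness, and using them to separate regions, are ideas of \citet{KNPZ11}, whose formulas for this purpose use sums.

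\section{Undecidability with Six Products}\label{sec:undec}

We reduce from Hilbert's tenth problem: the set of integer polynomials with an integer zero is r.e.-complete \citep{Mat93}. The reduction has four stages.

\medskip\noindent\textbf{Stage 1: equations.}
Let $\mathbb F$ be the free group on $a,b$, and let $|x|_a$, $|x|_b$ be the exponent sums of $x\in\mathbb F$. A \emph{system} is a finite set of conditions
\[
x=a,\qquad x=b,\qquad x=yz,\qquad |x|_a=|y|_a,\qquad |x|_b=|y|_b,
\]
where the unknown $x$ is distinct from $y$ and $z$. We require every unknown to occur in a condition of one of the first three kinds. A solution is \emph{plain} if all its values are non-empty positive words, those in conditions of the fourth kind end with $a$, and those in conditions of the fifth kind begin with $b$.

The next lemma uses the encoding of multiplication due to \citet{BS88}; see \citet{CG22} for groups.

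\begin{lemma}\label{lem:system}
From an integer polynomial $f$ one can compute a system that has a plain solution if $f$ has an integer zero, and has no solution in $\mathbb F$ otherwise.
\end{lemma}
\begin{proof}
Replace each variable of $f$ by a difference of two new ones. Rewrite $f=0$ as $f_1+1=f_2+1$, where the $f_i$ are non-zero and have natural coefficients. Naming subterms, we obtain equations $k=1$, $k=m+n$ and $k=mn$, with $k$ distinct from $m,n$. An integer solution of these gives a zero of $f$, and a zero of $f$ gives a solution in positive integers.

For each variable $m$ take an unknown $x_m$, and require $x_ma=ax_m$. This says that $x_m$ is a power of $a$, whose exponent we take as the value of $m$. Translate $k=1$ as $x_k=a$, and $k=m+n$ as $x_k=x_mx_n$. Translate $k=mn$, with fresh $y,z$, as
\[
y(bx_m)=(bx_m)y,\quad z(ba)=(ba)z,\quad
|y|_b=|z|_b,\quad |z|_a=|x_n|_a,\quad |y|_a=|x_k|_a.
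\]
Each of $ba^m$ and $ba$ belongs to a free basis, and so generates its own centralizer. Hence these conditions hold iff $z=(ba)^n$, $y=(ba^m)^n$ and $k=mn$. Naming $a$, $b$ and the intermediate products gives a system, and positive integers give a plain solution.
\end{proof}

\noindent\textbf{Stage 2: the formula.}
Fix such a system. We draw a plane graph $G$, starting with a rectangle $Q$ and a vertex $\omega$ outside it. Each unknown has a \emph{row}, a horizontal strip joining the left and right sides of $Q$. Each condition has a \emph{column}, a vertical strip joining the bottom and top of $Q$, except that $x=yz$ has two columns with a common side. Otherwise the columns are disjoint, as are the rows. The two sides of a strip that lie on $\partial Q$ are its \emph{ends}. The other two, which run through the interior of $Q$, are its \emph{walls}. A row and a column meet in a \emph{cell}.

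In the columns of each condition we add diagonals, directed from lower left to upper right:
\begin{itemize}\itemsep0pt
\item[--] for $x=a$ or $x=b$, the diagonal of the cell in row $x$;
\item[--] for $|x|_a=|y|_a$ or $|x|_b=|y|_b$, those of the cells in rows $x$ and $y$;
\item[--] for $x=yz$, those of the left cell in row $y$ and the right cell in row $z$, and the \emph{long} diagonal of the union of the two cells in row $x$.
\end{itemize}
A \emph{gate} is the part of a diagonal lying in one column; thus a long diagonal consists of two gates. We use four \emph{letters} $0,1,2,3$. Every letter is \emph{active} on every gate, except that $3$ is inactive on the gates of $|x|_a=|y|_a$, and $2$ on those of $|x|_b=|y|_b$. Subdivide the gate of $x=a$ by four vertices labelled $0,1,2,0$ in that order, and the gate of $x=b$ by four labelled $0,3,1,0$. Subdivide every other gate by two vertices labelled $0$. This completes $G$.

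Let $H^{\mathsf E}$ consist of the walls and left ends of all rows, so that a curve missing $H^{\mathsf E}$ can leave a row only eastwards. Define $H^{\mathsf W}$ symmetrically, and define $H^{\mathsf N}$, $H^{\mathsf S}$ in the same way for columns. The formula $\varphi$ has the following conjuncts, for all letters $i$ and all $d\in\{\mathsf E,\mathsf W,\mathsf N,\mathsf S\}$:
\begin{gather}
\fr(G)\land\con(o)\land\cover(o,\omega)\land\avoid(o,\partial Q),\label{eq:out}\\
\con(n_i^d)\land\cover(n_i^d,\omega)\land\avoid(n_i^d,H^d)\land(p_i\le n_i^d)\land(n_i^d\le s_i),\label{eq:nets}\\
(n_i^{\mathsf E}\le h)\land(n_i^{\mathsf W}\le h)\land(n_i^{\mathsf N}\le v)\land(n_i^{\mathsf S}\le v),\label{eq:layers}\\
\cover(g_i,\gamma)\quad\text{for each gate $\gamma$ on which $i$ is active},\label{eq:gates}\\
\sep(p_i;(p_k)_{k\ne i};h')\land\sep(p_i;(p_k)_{k\ne i};v')\land\sep(p_2;p_3;s_0),\label{eq:seps}\\
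(s_i\cdot g_i\le p_i)\land(h\cdot h'\le o)\land(v\cdot v'\le o).\label{eq:six}
\end{gather}
Each occurrence of $\sep$ has its own fresh variables. We also add the \emph{label constraints}:
\begin{itemize}\itemsep0pt
\item[--] $\cover(p_i,u)$, for each vertex $u$ labelled $i$;
\item[--] $\avoid(p_k,e)$, whenever $e$ is the first or last edge of a gate, or any edge of the gate of $x=a$ or $x=b$, and no end of $e$ is labelled $k$.
\end{itemize}
The only operations in $\varphi$ are the six products in~\eqref{eq:six}.

Informally, the $p_i$ spell a word along each gate. By~\eqref{eq:nets}, each of its letters is joined to both ends of its row and of its column. Two of the products keep these connections in order. The other four make each connection leave its letter on the other gates that it crosses.

\medskip\noindent\textbf{Stage 3: from a model to a solution.}
Suppose $\varphi$ is satisfied over $\RC(\R^2)$, and pass to the copy of $G$ given by Lemma~\ref{lem:frame}. Now $Q$, the rows and the columns are closed discs on the sphere. The position of $\infty$ will not matter, as all curves we use lie in the plane. By~\eqref{eq:out}, $o\cap Q=\emptyset$.

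By~\eqref{eq:seps}, there are Jordan curves $J_i^h\subseteq(h')^\circ$ and $J_i^v\subseteq(v')^\circ$ separating $p_i$ from the other $p_k$, and a curve $J\subseteq s_0^\circ$ separating $p_2$ from $p_3$. In particular, the closed sets $p_i$ are pairwise disjoint.

If $i$ is active on a gate $\gamma$, call the points of $p_i^*\cap\gamma$ its \emph{$i$-marks}. By compactness, we can choose finitely many disjoint closed \emph{segments} of $\gamma$ whose relative interiors cover the marks, each containing marks of exactly one letter. Reading these letters in order, and merging consecutive repetitions, gives the \emph{word} of $\gamma$. A long diagonal is read in the same way.

By the label constraints, each word begins and ends with $0$. Between a $2$-mark and a $3$-mark the gate meets $J$, and by~\eqref{eq:prod}, \eqref{eq:gates} and~\eqref{eq:six} it does so in a $0$-mark. So each word is a loop at $0$ in the graph $\Theta$ with edges $01,02,12,03,13$. We identify $\pi_1(\Theta,0)$ with $\mathbb F$ by setting
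\[
a=[0120],\qquad b=[0310].
\]

\begin{lemma}\label{lem:strip}
Let $\gamma,\gamma'$ be two diagonals in one row, or two gates in one column, and let $I\ni0$ be a set of letters active on both. After deleting the letters outside $I$, their words are homotopic loops in the complete graph on $I$.
\end{lemma}
\begin{proof}
We consider a row $Y$; columns are symmetric. Let $i\in I$ and $d\in\{\mathsf E,\mathsf W\}$. The connected set $(n_i^d)^*$ contains $\omega$ and all $i$-marks, and misses $H^d$. By~\eqref{eq:prod} and~\eqref{eq:six}, it also misses every $J_k^h\cap Q$, and meets $\gamma\cup\gamma'$ only in $i$-marks. Hence it lies in a connected \emph{open} set $N_i^d$ that misses $H^d$ and every $J_k^h\cap Q$, and meets $\gamma\cup\gamma'$ only in segments with letter $i$. (In the open case take the set itself, and in the closed case a small neighbourhood.)

Choose a mark in each segment of $\gamma$ or $\gamma'$ whose letter $i$ is in $I$. Join it to $\omega$ by an arc in $N_i^{\mathsf E}$ and by an arc in $N_i^{\mathsf W}$, and cut both arcs off where they first reach $\partial Y$. Their union joins the two ends of $Y$ and misses its walls. It also misses the curves $J_k^h$, so the unions obtained from different letters are disjoint.

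Let $B_1,\dots,B_m$ be the components of the union of all these arcs. Each has a single letter and joins the ends of $Y$. By the Jordan curve theorem, we can number them so that $B_j$ separates, in $Y$, the lower wall and $B_1,\dots,B_{j-1}$ from $B_{j+1},\dots,B_m$ and the upper wall. The indices of the components met by $\gamma$ therefore form a walk from $1$ to $m$ in the path $1,2,\dots,m$. This walk is homotopic, with its ends fixed, to the path itself.

Now $\gamma$ meets a component only in segments with the letter of that component, and every segment with a letter in $I$ is met. So the letters of the walk spell the word of $\gamma$ restricted to $I$, up to repetitions. This word is thus homotopic to the sequence of letters of $B_1,\dots,B_m$. The same holds for $\gamma'$.
\end{proof}

Each row $x$ has a diagonal on which all letters are active. Assign to $x$ the class of its word in $\mathbb F$. This does not depend on the diagonal, by Lemma~\ref{lem:strip} and because the inclusion of a subgraph is injective on fundamental groups.

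The conditions $x=a$ and $x=b$ hold by the label constraints. For $x=yz$, the word of the long diagonal is the product of the words of its two gates. By Lemma~\ref{lem:strip}, applied to the two columns, these represent $y$ and $z$.

Consider $|x|_a=|y|_a$. Up to homotopy, deleting $3$ from a loop in $\Theta$ is the retraction that maps the path $0,3,1$ onto the edge $01$. It fixes $a$ and kills $b$. By Lemma~\ref{lem:strip} for rows, with $I=\{0,1,2\}$, the two gates of the condition represent $a^{|x|_a}$ and $a^{|y|_a}$. By the lemma for their column, these are equal. The case $|x|_b=|y|_b$ is symmetric. So the system has a solution.

\medskip\noindent\textbf{Stage 4: from a plain solution to polygons.}
The \emph{code} of a positive word is obtained by replacing $a$ with the block $0120$ and $b$ with the block $0310$, without merging repetitions. In row $x$, draw horizontal lines whose labels, read upwards, spell the code of the value of $x$. In each column, draw vertical lines spelling a code from left to right. For $x=a$ and $x=b$ use the codes of $a$ and $b$, and for $x=yz$ those of $y$ and $z$. For the last two kinds of condition use the codes of $a^k$ and $b^k$ respectively, where $k$ is the common exponent sum. Stretch the picture so that all lines and walls have integer coordinates.

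We redraw each gate within its cell as an ascending arc that meets lines with active labels only at finitely many \emph{nodes}, each a crossing of a horizontal and a vertical line with the same label. To do so, we match each active horizontal line crossed by the gate with a vertical line.
\begin{itemize}\itemsep0pt
\item[--] For the first three kinds of condition, the horizontal and vertical lines along a diagonal spell the same code. Match them in order.
\item[--] For $|x|_a=|y|_a$, match each horizontal block $0120$ with the next unused vertical block. Match the active lines $0,1,0$ of a block $0310$ with the first, second and first lines of the next unused block, which remains unused. There is such a block because the word ends with $a$.
\item[--] For $|x|_b=|y|_b$, match each block $0310$ with the next unused block. Match the active lines $0,1,0$ of a block $0120$ with the fourth, third and fourth lines of the block last used. There is such a block because the word begins with $b$.
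\end{itemize}
In each column, the nodes of a gate start on the first vertical line and finish on the last. Consecutive nodes lie on equal or neighbouring vertical lines. So the required arcs exist. Place the labelled vertices at the first and last nodes, or at all four nodes for $x=a$ and $x=b$. This gives a copy of $G$.

Every $2$-node lies on a subarc of its gate whose nodes read $0120$, with $0$-nodes as endpoints, and these subarcs are disjoint. Thicken each to a disc that meets the gates exactly in that subarc, with only the endpoints on its boundary. The gates and these discs form disjoint contractible polyhedra, so their complement is connected. We can therefore join the discs into a single disc by a thickened tree that misses the gates. Its boundary $J$ separates the $2$-nodes from the $3$-nodes, and meets the gates only at $0$-nodes.

Let $o$ be the set of points at distance at least $1$ from $Q$ in the maximum norm, move $\omega$ into $o^\circ$, and extend all labelled lines into $o^\circ$ at both ends. Let $p_i$ consist of squares of radius less than $1/4$ centred at the $i$-nodes. Make them small enough for the label constraints, and for $J$ to separate $p_2$ from $p_3$.

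Let $n_i^{\mathsf E}$ be the sum of $o$, $p_i$ and thin strips along the horizontal $i$-lines, running eastwards from just inside the left side of $Q$. This polygon is interior-connected and misses $H^{\mathsf E}$. Define the other $n_i^d$ symmetrically. Let $s_i=\sum_dn_i^d$, adding a thin neighbourhood of $J$ when $i=0$. Let $g_i$ be a thin neighbourhood of the gates on which $i$ is active. Outside $p_i^\circ$, these gates miss the $i$-lines, and also miss $J$ if $i=0$. So $s_i\cdot g_i\le p_i$ when the strips and neighbourhoods are thin enough.

Finally, put $h=\sum_i(n_i^{\mathsf E}+n_i^{\mathsf W})$. For each $i$, take the strips of half-width $1/3$ about the horizontal $i$-lines, and join them into a comb by one vertical bar in $o^\circ$. The boundary of this comb separates $p_i$ from the other $p_k$, and outside $o$ it stays at a positive distance from the thin strips and squares of $h$. A thin neighbourhood $h'$ of the four boundaries therefore satisfies $h\cdot h'\le o$. Define $v$ and $v'$ symmetrically. Lemmas~\ref{lem:frame} and~\ref{lem:sep} supply polygons for the remaining variables, and $\varphi$ is satisfied. All the polygons used are non-empty.

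\medskip
Thus $f$ has an integer zero iff $\varphi$ is satisfiable over $\RCP(\R^2)$, iff $\varphi$ is satisfiable over $\RC(\R^2)$. Satisfiability over polygons is r.e.\ even for the full languages \citep{KNPZ11}, and $\RF\ic$ is contained in $\RE\ic$. We have proved:

\begin{theorem}\label{thm:six}
Let $\cL$ be $\RE c$, $\RE\ic$ or $\RF\ic$. Then $\Sat(\cL[6],\RC(\R^2))$ is r.e.-hard and $\Sat(\cL[6],\RCP(\R^2))$ is r.e.-complete, even for conjunctions of literals.
\end{theorem}

The choice of operation makes little difference.

\begin{corollary}\label{cor:ops}
Theorem~\ref{thm:six} holds with six sums in place of the six products. If $f$ is any Boolean function that depends on at least two arguments, it holds with at most twelve equations $r=f(r_1,\dots,r_m)$, where each $r_i$ is a variable, $0$ or $1$.
\end{corollary}
\begin{proof}
We have $r\cdot s\le t$ iff there are $u,w$ with $w=u+t$, $r\le w$ and $u\perp s$ (take $u=-s$). This proves the first claim.

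For the second, we can fix all but two arguments of $f$ to obtain a function $f'$ depending on both. Indeed, if we could not, then whether flipping one argument changes $f$ would be independent of the other arguments. So $f$ would be affine modulo $2$, and any two arguments on which it depends would serve after all.

If $f'$ is monotone, it is the sum or the product. Otherwise, fixing a further argument gives the complement. Choose $(\alpha,\beta)\in\{0,1\}^2$ at which flipping either argument changes the value $\gamma=f'(\alpha,\beta)$. Write $x^1=x$ and $x^0=-x$. Then $r\cdot s\le t$ iff there are $u,v,w$ with
\[
w=f'(u,v),\qquad r\le u^\alpha,\qquad s\le v^\beta,\qquad w^\gamma\le t.
\]
For one direction, $u^\alpha\cdot v^\beta\le w^\gamma$. For the other, take $u^\alpha=r$ and $v^\beta=s+(-r)$, which gives $w^\gamma=r\cdot s$. Since $r\le-u$ means $r\perp u$, only $-w$ may need a second equation.
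\end{proof}

\section{$\RE\ic$ in 2D}\label{sec:np}

We now show that $\Sat(\RE\ic,\RC(\R^2))$ is in \NP. The difficulty is that regions may touch at a point which cannot be reached by an arc from their interiors. Several regions may then approach that point along infinitely many interleaved fingers. We shall see that the fingers can always be generated by repeating a single finite pattern.

\medskip\noindent\textbf{Descriptions.}
A \emph{description} is a finite set $V$ with relations $\le,\ll,\perp,C$ and a subset $V_c$, such that:
\begin{itemize}\itemsep0pt
\item[--] $\le$ is a partial order, $r\ll s$ implies $r<s$, and $r\le r'\ll s'\le s$ implies $r\ll s$;
\item[--] $\perp$ and $\neg C$ are symmetric and irreflexive, and are preserved when an argument is decreased;
\item[--] $\neg C(r,s)$ implies $r\perp s$, and $r\ll s\perp t$ implies $\neg C(r,t)$.
\end{itemize}
Any finite set of regions other than $0$ and $1$ gives a description, with $V_c$ its interior-connected members. We call such a set an \emph{exact model} of the description. A \emph{weak model} assigns to the elements of $V$ regions other than $0$ and $1$, so that $C$ and $\ic$ hold precisely where prescribed, and $\le,\ll,\perp$ hold at least where prescribed. Fix a description, and put $n=|V|$.

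\medskip\noindent\textbf{Tracks.}
A \emph{layout} consists of a finite set $P$ with $|P|\ge2$, upward closed sets $K_p\subseteq V$ for $p\in P$, and distinct elements $b_r\in P$ for $r\in V$, such that:
\begin{itemize}\itemsep0pt
\item[(L1)] $C(r,s)$ iff some $K_p$ contains both $r$ and $s$;
\item[(L2)] $K_{b_r}$ contains $r$, and contains no $s$ with $s\perp r$.
\end{itemize}
Think of $p$ as a point, and of $K_p$ as the regions containing it. We say that $s$ and $t$ \emph{clash} if $s=t$ or $s\perp t$. A \emph{label} is a non-empty subset of $V_c$. Two labels clash if a member of one clashes with a member of the other.

The next definitions borrow the idea of carrying from Thurston's train tracks \citep{PH92}. A \emph{track} $T$ consists of oriented closed discs $\Delta_p$, for $p\in P$, and finitely many labelled edges whose ends are attached at distinct points of the circles $\partial\Delta_p$. The label of an edge attached to $\Delta_p$ must be included in $K_p$. Up to isomorphism, $T$ is given by the cyclic orders of the ends, their pairing and the labels. Widening the edges to bands gives an oriented surface $F(T)$. For $t\in V$, let $N_t(T)$ be the subsurface formed by the discs with $t\in K_p$ and the bands whose labels contain $t$.

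A \emph{drawing} of $T$ in an oriented surface embeds the discs disjointly, preserving orientation, and maps each edge to an arc that meets the discs only at its ends. Edges with clashing labels must be disjoint; other edges may cross. Using thin bands, a drawing extends to a map on $F(T)$, called a \emph{thickening}. This map is injective on $N_s(T)\cup N_t(T)$ whenever $s$ and $t$ clash, and the image of a band meets the images of the discs only where it is attached.

We say that $T$ \emph{carries} $T'$ if $T'$ has a drawing in $F(T)$ with the following properties. Each disc $\Delta'_p$ lies in the interior of $\Delta_p$, and each edge lies in the interior of the surface $N_t(T)$ for every $t$ in its label. A \emph{step} $T'\to T$ is such a drawing together with:
\begin{itemize}\itemsep0pt
\item[--] distinct points $x_{r,p}\in\Delta_p^\circ$, for $p\in P$ and $r\in K_p$, called \emph{pins}, none of which lies on the drawing of $T'$;
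\item[--] for each pin $x_{r,p}$ and each $t\in V_c$ with $r\le t$, a \emph{link} labelled $\{t\}$. This is an arc in the interior of $N_t(T)$ from a point of $\Delta_{b_t}^\circ$ to that pin. It misses the other pins and the discs of $T'$. It also misses every link and every edge of $T'$ whose label contains some $s\perp t$.
\end{itemize}
Pins and links will become permanent parts of the regions, while the drawing of $T'$ reserves room for later ones. By composing with thickenings, we see that
\begin{equation}\label{eq:compose}
\parbox{0.82\linewidth}{a step $T'\to T$ yields a step $T''\to T$ if $T'$ carries $T''$, and a step $T'\to T''$ if $T''$ carries $T$.}
\end{equation}
In the first case we keep the pins and links, and in the second we take their images. A \emph{certificate} is a layout together with a track $T$ that has both a drawing in the plane and a step $T\to T$.

\medskip\noindent\textbf{From a model to a certificate.}
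The main tool is the following bound, proved in Appendix~\ref{app:tracks}. It is independent of the complexity of the obstacles $O_t$.

\begin{lemma}\label{lem:small}
Let a track $T_0$ be drawn in the plane with discs $D_p$, and let at most $n$ points, called anchors, be given off the drawing. For each $t\in V_c$, let $O_t$ be a compact piecewise linear set that misses the discs $D_p$ with $t\in K_p$ and the edges whose labels contain $t$. Suppose that each component of $O_t$ contains an anchor or a disc $D_p$. Then $T_0$ is carried by a track $T$ with at most $3n(2n+1)(|P|+n)$ edges. Moreover, $T$ has a plane drawing with the same discs that misses the anchors, and in which each edge misses $O_t$ for all $t$ in its label.
\end{lemma}

\begin{lemma}\label{lem:extract}
A description with an exact model has a certificate with $|P|=O(n^2)$ and $O(n^4)$ edges.
\end{lemma}
\begin{proof}
Identify the elements of $V$ with their regions. Let $P$ contain distinct points $b_r\in r^\circ$, a point of $r\cap s$ whenever $C(r,s)$, and at least two points in all. The sets $K_p=\{r\mid p\in r\}$ form a layout. Choose distinct anchors $a_t\in t^\circ\setminus P$ for $t\in V_c$. Choose disjoint polygonal discs $D_p^1$ around the points $p$, missing the anchors, such that $D_p^1$ meets only the regions in $K_p$.

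Suppose the discs $D_p^k$ have been chosen. \emph{Round $k$} begins by choosing distinct pins $x_{r,p}^k\in r^\circ\cap(D_p^k)^\circ\setminus\{p\}$ for $r\in K_p$. For each such pin and each $t\in V_c$ with $r\le t$, we then choose a \emph{$t$-thread}: an arc in $t^\circ$ from $a_t$ to the pin, passing on the way through the interior of $D_{b_t}^k$. It must miss $P$, the other anchors and the other pins chosen so far, and meet the previous $t$-threads only at $a_t$. This is possible because those threads form a finite tree, and removing a finite tree and finitely many points from a connected open plane set leaves it connected. The final part of the thread, from a point inside $D_{b_t}^k$ to the pin, is its \emph{link}. We end the round by choosing discs $D_p^{k+1}\subseteq(D_p^k)^\circ$ around the points $p$ that miss all pins and threads chosen so far. All choices are made in general position.

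Let $O_t^k$ be the union of the discs $D_p^1$ with $t\notin K_p$ and the $s$-threads from rounds before $k$, for all $s$ clashing with $t$. Call a track \emph{small} if it satisfies the bound of Lemma~\ref{lem:small}. Let $M$ exceed the number of isomorphism types of small tracks.

Working backwards from $k=M+1$ to $k=1$, we construct small tracks $T_k$ and steps $T_{k+1}\to T_k$. The track $T_k$ will be drawn in the plane with discs $D_p^k$, missing the anchors, and each of its edges will miss $O_t^k$ for all $t$ in its label. Let $T_{M+1}$ have no edges.

Given $T_{k+1}$, perturb its edges into general position, so that in particular they miss the pins. Take these edges and the links of round $k$. Any two of them with clashing labels are disjoint, and each misses $O_t^k$ for all $t$ in its label. Their portions outside the interiors of the $D_p^k$ therefore form a plane drawing of a track $T_0$ with discs $D_p^k$. By construction, the pins and links of round $k$ give a step $T_{k+1}\to T_0$. Lemma~\ref{lem:small} applies with the obstacles $O_t^k$ and gives $T_k$, and \eqref{eq:compose} gives a step $T_{k+1}\to T_k$.

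For some $i<j\le M$, the tracks $T_i$ and $T_j$ are isomorphic. By~\eqref{eq:compose} there is a step $T_j\to T_i$, so $T_i$ provides a certificate.
\end{proof}

\noindent\textbf{From a certificate to a model.}
We iterate the step, and then inflate the resulting pins and links to regions.

\begin{lemma}\label{lem:build}
A description with a certificate has a weak model.
\end{lemma}
\begin{proof}
Write $F$ and $N_t$ for $F(T)$ and $N_t(T)$. Let $j\colon F\to\R^2$ and $h\colon F\to F$ be thickenings of the two drawings. Let $W_t\subseteq N_t$ be the union of the pins $x_{t,p}$ and the links labelled $\{t\}$. If the bands are thin enough, then $h(N_t)\subseteq N_t$, the set $h(F)$ contains no pin, and
\begin{equation}\label{eq:W}
W_s\cap\bigl(W_t\cup h(N_t)\bigr)=\emptyset\qquad\text{whenever }s\perp t.
\end{equation}
We may assume that the discs $h^k(\Delta_p)$ shrink to a point. Indeed, since $h$ preserves orientation, we can identify $\Delta_p$ with the unit disc so that $h(z)=z/2$ on its boundary, and redefine $h$ by this formula inside. Put
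\[
Y_t=j\Bigl(B_t\cup\bigcup_{k\ge0}h^k(W_t)\Bigr),\qquad
X_t=\bigcup_{r\le t}Y_r\ \cup\bigcup_{r\ll t}\cl{Y_r},
\]
where $B_t=\Delta_{b_t}$ if $t\in V_c$, and $B_t=\emptyset$ otherwise. Note that $\cl{Y_t}\subseteq j(N_t)$ and $\cl{X_t}=\bigcup_{r\le t}\cl{Y_r}$. We claim:
\begin{itemize}\itemsep0pt
\item[(a)] $r\le t$ implies $X_r\subseteq X_t$, and $r\ll t$ implies $\cl{X_r}\subseteq X_t$;
\item[(b)] $C(s,t)$ iff $\cl{X_s}\cap\cl{X_t}\ne\emptyset$;
\item[(c)] $s\perp t$ implies $X_s\cap\cl{X_t}=\emptyset$;
\item[(d)] if $t\in V_c$, then $X_t$ is connected;
\item[(e)] if $t\notin V_c$, then $\cl{X_t}$ has an isolated point and at least one other point.
\end{itemize}

Claim (a) follows from the laws of a description. For (b), if $s,t\in K_p$, then the images of their pins in $\Delta_p$ converge to the same point. If $\neg C(s,t)$, then $N_s\cap N_t=\emptyset$ by (L1), and $j$ is injective on $N_s\cup N_t$. So $\cl{Y_s}\cap\cl{Y_t}=\emptyset$, and the same applies to all smaller elements.

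For (c), let $s\perp t$. Both $j$ and $h$ are injective on the compact set $N_s\cup N_t$. By (L2), $B_s$ misses $N_t$ and $B_t$ misses $N_s$. For every $k$,
\[
\cl{Y_t}\subseteq j\bigl(B_t\cup W_t\cup\dots\cup h^k(W_t)\cup h^{k+1}(N_t)\bigr).
\]
By~\eqref{eq:W}, $h^k(W_s)$ misses the last two terms. It misses $h^l(W_t)$ for $l<k$ as well, because it lies in $h^{l+1}(N_s)$. Hence $Y_s\cap\cl{Y_t}=\emptyset$, and likewise for smaller elements. If $r\ll s$, then $\neg C(r,t)$, so $\cl{Y_r}$ misses $\cl{X_t}$ by (b). This proves (c).

For (d), $Y_t$ is connected, since all its arcs start in the disc $j(B_t)$ and all its pins lie on them. Let $r\le t$. If $r\notin V_c$, then $Y_r$ consists of images of pins and lies in $Y_t$. If $r\in V_c$, then $Y_r$ is connected and meets $Y_t$. Adding limit points preserves connectedness.

For (e), consider the pin $x=x_{t,b_t}$. It lies outside $h(F)$, outside every $B_r$, and outside $W_r$ for $r<t$. Also $W_t$ is finite. So $j(x)$ is isolated in $\cl{X_t}$, and $j(h(x))$ is another point of this set.

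Now fix a point $z\notin j(F)$, and let $Z_t=\{z\}\cup\bigcup_{s\perp t}\cl{X_s}$. By (c), $d(x,Z_t)>0$ for $x\in X_t$, where $d$ is Euclidean distance. Choose small numbers $\varepsilon_t\in(0,1/2)$ with $\varepsilon_r<\varepsilon_t$ for $r<t$. Let $U_t$ be the union of the open discs with centres $x\in X_t$ and radii $\varepsilon_t\,d(x,Z_t)$. We assign to $t$ the non-empty bounded region $R_t=\cl{U_t}$.

If $r\le t$, then $Z_t\subseteq Z_r$, so $U_r\subseteq U_t$. If $r\ll t$, then by compactness every point of $R_r$ is within $\varepsilon_r\,d(x,Z_r)$ of some $x\in\cl{X_r}\subseteq X_t$, and so lies in $U_t$. If $s\perp t$, the discs about $x\in X_s$ and $y\in X_t$ have radii less than $d(x,y)/2$. So $U_s\cap U_t=\emptyset$, whence $R_s\perp R_t$. For $t\in V_c$, the set $U_t$ is connected by (d), and hence so is $R_t^\circ$, which lies between $U_t$ and its closure. Finally, if the $\varepsilon_t$ are small enough, (b) gives precisely the prescribed contacts, and (e) makes $R_t$ and $R_t^\circ$ disconnected for $t\notin V_c$.
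\end{proof}

\noindent\textbf{The algorithm.}
The two drawings required of a certificate may have many crossings, so we do not guess them. Instead we use the following theorem of \citet{SSS03}. Given a graph and a set of pairs of its edges, it is in \NP{} to decide whether the graph has a \emph{weak realization}: a plane drawing in which only the listed pairs meet other than at common endpoints. In Appendix~\ref{app:np} we deduce:

\begin{lemma}\label{lem:check}
Given a description, a layout and a track, it is in \NP{} to decide whether the layout and track form a certificate.
\end{lemma}

\begin{theorem}\label{thm:np}
$\Sat(\RE\ic,\RC(\R^2))$ and $\Sat(\RF\ic,\RC(\R^2))$ are \NP-complete.
\end{theorem}
\begin{proof}
Hardness is inherited from propositional logic. For the upper bound, put the formula in negation normal form. Using a fresh variable $u$ each time, replace
\[
\begin{array}{lcl}
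\neg(r\le s) & \text{by} & C(u,u)\land(u\le r)\land(u\perp s),\\
\neg(r\perp s) & \text{by} & C(u,u)\land(u\le r)\land(u\le s),\\
\neg(r\ll s) & \text{by} & C(u,r)\land(u\perp s).
\end{array}
\]
The result $\psi$ is equisatisfiable with the input, and $\le,\perp,\ll$ occur in it only positively.

Guess a description, with no more elements than $\psi$ has variables, and a map from these variables to $V\cup\{0,1\}$. Since the elements of $V$ stand for regions other than $0$ and $1$, this determines the truth value of every atom. Check that $\psi$ is true. Then guess a layout and a track within the bounds of Lemma~\ref{lem:extract}, and apply Lemma~\ref{lem:check}.

If $\psi$ is satisfiable, some guess succeeds by Lemma~\ref{lem:extract}. If a guess succeeds, Lemma~\ref{lem:build} gives a weak model. It differs from the guess only by making additional $\le$-, $\perp$- and $\ll$-atoms true, and so satisfies $\psi$.
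\end{proof}

\section{Conclusion}\label{sec:concl}

In the plane, connectedness constraints become undecidable as soon as we may name the common parts of six pairs of regions. No sums or complements are needed, and for interior-connectedness the contact relation is not needed either. With no operations, Theorem~\ref{thm:np} and the results of \citet{KPZ14} show that $\RE$ is \NP-complete with either notion of connectedness, over polygons and over regular closed sets. By Corollary~\ref{cor:ops}, no operation that depends on two arguments can be added freely without losing decidability.

We do not know whether six is the least number in Theorem~\ref{thm:six}. In particular, the decidability of $\cL[1]$ is open. We have not treated the extension by complement alone, which is the only non-trivial Boolean operation outside Corollary~\ref{cor:ops}. Nor does our reduction apply to $\mathcal{B}c$, the fourth language of \citet{KNPZ11}, which has $c$ but no contact predicate. Their method for eliminating contact from it uses a sum for each non-contact constraint.

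\appendix

\section{Plane graphs without operations}\label{app:frame}

We use Whitney's theorem: any two plane embeddings of a 3-connected graph differ by a homeomorphism of the sphere. A simple triangulation with at least four vertices is 3-connected. For both facts, see \citet[Ch.~4]{Die17}.

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Choose connected open sets $O_y\supseteq z_y^*$ that satisfy the disjointness and inclusion conditions imposed by $\psi$ on the sets $z_y^*$. In the open case take $O_y=z_y^\circ$. In the closed case use normality of $\R^2$, and pass to the component containing $z_y$.

For each edge $e=uv$ of $\hat G$, choose an arc $\alpha_e\subseteq O_e$ from a point of $O_u$ to a point of $O_v$. These arcs are disjoint. For each vertex $v$, choose a finite tree $S_v\subseteq O_v$ containing the endpoints chosen in $O_v$. Shorten $\alpha_e$ so that it joins $S_u$ to $S_v$ and meets them only at its ends.

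A thin regular neighbourhood of $S_v$ in $O_v$ is a disc that meets each incident arc in a terminal segment. Inside this disc, replace those segments by a star. We obtain a plane embedding of $\hat G$ in which $v$ lies in $O_v$ and $e=uv$ lies in $O_u\cup O_e\cup O_v$. By Whitney's theorem, it contains the required copy of $G$.

Conversely, extend the given copy of $G$ to a copy of $\hat G$. Let $z_v$ be a small square about $v$. Let $z_e$ be a much thinner polygonal neighbourhood of $e$, after shortening $e$ slightly at each end, within these squares. By compactness, all conjuncts of $\psi$ hold if the squares and neighbourhoods are small enough.
\end{proof}

\section{Small tracks}\label{app:tracks}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $E$ be the plane with the anchors and the interiors of the $D_p$ removed. Its Euler characteristic is negative, with $|\chi(E)|\le|P|+n$. We work in the universal cover $\tilde E$, whose boundary components are lines. A \emph{cross-cut} is an arc meeting the boundary exactly in its ends. A cross-cut of $E$ is \emph{essential} if its lifts join distinct boundary lines. Two essential cross-cuts are in the same \emph{class} if they have lifts joining the same pair of lines.

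We use these standard facts about surfaces; see \citet{FM12} for background.
\begin{itemize}\itemsep0pt
\item[--] No non-trivial deck transformation preserves a pair of distinct boundary lines.
\item[--] Every cross-cut separates $\tilde E$. For disjoint cross-cuts from a line $\ell$ to two other, distinct lines $\ell',\ell''$, the order of their ends on $\ell$ depends only on the three lines.
\item[--] Pairwise disjoint essential cross-cuts of $E$ fall into at most $3|\chi(E)|$ classes, this being the number of edges in an ideal triangulation.
\end{itemize}
Call the lifts of the edges of $T_0$ \emph{pieces}. Distinct pieces with clashing labels are disjoint; this includes distinct lifts of one edge. The constructions below are made for one pair of lines $\{\ell,\ell'\}$ from each orbit, and transported by deck transformations. Each cross-cut from $\ell$ to $\ell'$ has a lower and an upper side, determined by a fixed direction on $\ell$. Only finitely many pieces join $\ell$ to $\ell'$.

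\medskip\noindent\emph{Strips.}
Suppose $t$ occurs in the label of a piece joining $\ell$ to $\ell'$. All such pieces are disjoint. Let $S_t$ be the compact strip between the lowest and the highest of them, possibly a single piece. We claim:
\begin{itemize}\itemsep0pt
\item[(i)] the projection of $S_t$ misses $O_t$;
\item[(ii)] if $s$ and $t$ clash, then strips $S_s$ and $S_t$ belonging to different pairs of lines are disjoint.
\end{itemize}
For (i), the boundary in $\R^2$ of the projection lies in edges whose labels contain $t$ and in discs $D_p$ with $t\in K_p$. The set $O_t$ misses all of these. So a component of $O_t$ meeting the projection would lie inside it, and hence in $E$. But $E$ contains no anchor and no disc $D_p$.

For (ii), the pieces bounding one strip are disjoint from those bounding the other. None of them lies in the other strip, since it joins a different pair of lines. As the strips are connected, they are disjoint.

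Widen each strip slightly, preserving (i) and (ii). Its lower and upper sides $\sigma_t^-$ and $\sigma_t^+$ now lie strictly below and above the pieces that defined it.

\medskip\noindent\emph{Bundles.}
For a piece $\gamma$ joining $\ell$ to $\ell'$, put
\[
L(\gamma)=\{t\mid\gamma\text{ lies strictly above }\sigma_t^-\},\qquad
U(\gamma)=\{t\mid\gamma\text{ lies strictly below }\sigma_t^+\},
\]
where $t$ ranges over the elements for which $S_t$ is defined. The label of $\gamma$ is included in $L(\gamma)\cap U(\gamma)$. A \emph{bundle} is a maximal set of pieces joining $\ell$ to $\ell'$ with the same pair $(L,U)$. Its \emph{rank} is $|L|-|U|$, and its label is the union of the labels of its members.

If $\gamma$ lies strictly below $\gamma'$, then $L(\gamma)\subseteq L(\gamma')$ and $U(\gamma)\supseteq U(\gamma')$. So either they belong to the same bundle, or the rank increases. For a given $t$, therefore, at most $2n+1$ bundles joining $\ell$ to $\ell'$ have $t$ in their labels. The edges of $T_0$ whose labels contain $t$ are disjoint, so the essential ones fall into at most $3|\chi(E)|$ classes. Altogether there are at most $3n(2n+1)(|P|+n)$ orbits of bundles.

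\medskip\noindent\emph{The new edges.}
For a bundle $\Gamma$ with pair $(L,U)$, let $\Lambda_\Gamma$ be the union of the closed lower sides of the $\sigma_t^-$ with $t\in L$. This set is connected and lies strictly below each member of $\Gamma$. Take regular neighbourhoods of the sets $\Lambda_\Gamma$, all thin enough to retain this property, with thickness strictly increasing with the rank.

The frontier of such a neighbourhood is a compact 1-manifold with exactly two boundary points, one on $\ell$ and one on $\ell'$. It therefore contains a cross-cut $\beta_\Gamma$ from $\ell$ to $\ell'$. This lies above $\sigma_t^-$ for $t\in L$. It lies below the members of $\Gamma$, and hence below $\sigma_t^+$ for $t\in U$. Thus $\beta_\Gamma\subseteq S_t$ for every $t$ in the label of $\Gamma$. Furthermore:
\begin{itemize}
\item[(iii)] if $\Gamma\ne\Gamma'$ join the same lines, and a member of $\Gamma$ lies strictly below a member of $\Gamma'$, then $\beta_\Gamma$ lies strictly below $\beta_{\Gamma'}$.
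\end{itemize}
Indeed, $\Lambda_\Gamma\subseteq\Lambda_{\Gamma'}$ and $\Gamma$ has smaller rank, so the first neighbourhood lies in the interior of the second.

Distinct bundles with clashing labels have members with clashing labels. By (ii) and (iii), their cross-cuts $\beta$ are disjoint. In particular, each $\beta_\Gamma$ is disjoint from its translates and projects to an arc. After a perturbation making their endpoints distinct, these arcs, labelled as their bundles, form a plane drawing of a track $T$. It has the required size, lies off the anchors and, by (i), avoids the obstacles.

\medskip\noindent\emph{$T$ carries $T_0$.}
Regard the disc $\Delta_p$ of $F(T)$ as a copy of $D_p$ surrounded by two collars. Run each essential edge of $T_0$ along the band of its bundle. Within a band, draw the edges in parallel, in the order of their ends on the line $\ell$ used above.

On a boundary line, each end of an essential piece now has two positions. Its \emph{old} position is its endpoint. Its \emph{new} position is its place in the end of the band, a short interval about the endpoint of $\beta_\Gamma$. For two pieces with clashing labels, the old and new positions occur in the same order. If the pieces lead to different lines, this follows from (ii) and the second standard fact. If they lead to the same line in different bundles, it follows from (iii). Within a bundle it holds by construction, since disjoint pieces have the same order at both ends.

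Lift each collar to $\R\times[0,1]$, with deck transformations acting by translations. In the inner collar, let the ends of essential pieces run straight across. Draw an inessential piece with ends $x<y$ as the two upper sides of an isosceles triangle over $[x,y]$, using one fixed small slope. Any piece that clashes with it and has an end between $x$ and $y$ has both ends there, so clashing pieces stay disjoint. In the outer collar, join each old position to the corresponding new one by a straight segment. Clashing pieces stay disjoint here too, because their order is preserved.

These constructions commute with the translations. They therefore project to a drawing of $T_0$ in $F(T)$. Each edge uses only the discs at its ends and at most one band, whose label includes its own. Hence $T$ carries $T_0$.
\end{proof}

\section{Checking certificates}\label{app:np}

\begin{proof}[Proof of Lemma~\ref{lem:check}]
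We construct an instance of weak realizability in polynomial time. Begin with a plane graph $H$ consisting of:
\begin{itemize}\itemsep0pt
\item[--] cycles bounding disjoint discs $\Delta_p$, and a vertex $\omega$ outside them;
\item[--] a cycle bounding a smaller disc $\Delta'_p$ inside each $\Delta_p$;
\item[--] on $\partial\Delta_p$, disjoint edges for the ends of the bands, in the cyclic order given by $T$, with a short pendant edge (a \emph{stub}) pointing outwards from each of their endpoints;
\item[--] on $\partial\Delta'_p$, a vertex for each end of an edge of $T$, in the same order, with a stub pointing into the annulus $\Delta_p\setminus\Delta'_p$;
\item[--] isolated vertices in the appropriate annuli for the pins and for the starting points of the links.
\end{itemize}
Extend $H$ to a triangulation $\hat H$, and forbid all crossings between edges of $\hat H$. Then add the following edges.
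\begin{enumerate}\itemsep0pt
\item For each edge $e$ of $T$, add two edges joining its four outer stubs, so as to complete the cycle $J_e$ that bounds its band in $F(T)$. The edges of $J_e$ may not cross each other, any $\partial\Delta_p$, or any other $J_f$ whose label clashes with that of $e$. Each boundary $\partial N_t(T)$ is now represented by a subgraph.
\item For each $e$ and $p$, add an edge from $\omega$ to $\partial\Delta'_p$, which may not cross $J_e$.
\item For each $e$, add an edge joining its two inner stubs, and for each link, add an edge joining its endpoints. Call the resulting paths, including their stubs, \emph{routes}. A route may not cross itself, any $\partial\Delta'_p$, or $\partial N_t(T)$ for $t$ in its label. Two routes may not cross if the definition of a step requires them to be disjoint.
\end{enumerate}
All other crossings are allowed. Parallel edges can be removed by subdivision.

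Suppose $T$ has a plane drawing and a step $T\to T$. Map the step to the plane by a thickening, and put the curves in general position. The discs, short stubs and marked points, with $\omega$ far away, form a copy of $H$, which extends to a copy of $\hat H$. Edges of the second kind can be drawn because the complement of a band is connected. The thickening is injective on $N_s(T)\cup N_t(T)$ for clashing $s,t$, so no forbidden crossing occurs.

Conversely, take a weak realization, which we may assume to be piecewise linear. By Whitney's theorem, it draws $\hat H$ as intended on the sphere, with a suitable orientation. Each $J_e$ is a Jordan curve missing the interiors of the discs. By the edges of the second kind, all these interiors lie on the same side of $J_e$ as $\omega$. Take the closure of the other side as the band of $e$. If $e$ and $f$ have clashing labels, then $J_e$ and $J_f$ are disjoint, and each has points outside the band of the other, namely those on the discs. So their bands are disjoint. Taking $\omega$ as the point at infinity, we have a plane drawing of $T$, and a map $j\colon F(T)\to\R^2$ that embeds each $N_t(T)$.

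A route with $t$ in its label starts inside $j(N_t(T))$ and misses its boundary. It therefore lifts to the interior of $N_t(T)$. The lift does not depend on $t$: the route can leave a disc only through the end of a band whose label includes its own, and it then stays in that band until it next enters a disc. Disjoint routes have disjoint lifts. No route passes through a pin other than its own endpoint, since pins are vertices. The lifted routes, with the inner discs and the pins, thus form a step $T\to T$.
\end{proof}

\end{document}
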